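\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\rH{{\mathrm H}}
\newcommand\cA{{\mathcal A}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Asymptotics for decomposable polynomials]{Uniform asymptotic formulas for decomposable polynomials with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11C08, 11P21, 12E05}
\keywords{Decomposable polynomial, height, asymptotic formula, secondary term}

\begin{abstract}
A polynomial is decomposable if it has the form $g\circ h$ with $\deg g,\deg h\ge2$. For every composite $n$ we give an asymptotic formula for the number of decomposable integer polynomials, monic or not, of degree $n$ and height at most $H$. For $n\notin\{4,6,9\}$ the formula is uniform in both parameters: its relative error tends to zero as soon as one of $n$ and $H$ tends to infinity. In particular, the formula conjectured by Dubickas and Sha holds for every composite $n\ge8$ other than $9$. For $n=9$ we prove its main term and disprove its error term, by finding a negative secondary term.
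\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

We say that $f\in\Z[x]$ is \textit{decomposable} if $f=g\circ h$ for some $g,h\in\Z[x]$ of degree at least $2$. The \textit{height} $\rH(f)$ is the largest modulus of a coefficient of $f$.

The theory of polynomial decompositions goes back to Ritt \cite{Ritt}. Over a finite field, von zur Gathen \cite{Gath15} counted decomposable polynomials with error bounds which are explicit in both the degree and the size of the field. Over $\Z$, asymptotic formulas for the number of reducible polynomials of fixed degree and bounded height are due to Chela \cite{Chela} and Dubickas \cite{Dub}.

The corresponding problem for decomposable polynomials was studied by Dubickas and Sha \cite{DS}. They found the order of magnitude of the counting function in each fixed degree. For monic polynomials of even degree they proved an asymptotic formula, and they conjectured that it extends to all composite degrees $n\ge8$. To our knowledge, no asymptotic formula was known in any odd degree, or for non-monic polynomials in any degree.

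Here we settle this conjecture and treat the non-monic case as well. We also remove the assumption that the degree is fixed. So our results cover the \textit{large box model} (fixed degree), the \textit{bounded box model} (fixed height) and every range in between. According to \cite{DS}, decomposable polynomials in the bounded box model were first considered in a thesis of Akkerman. We have not seen this thesis, and our statements for fixed height may overlap with it.

\subsection{Set-up and approach}

We use the normalisations of \cite{DS}. Call $f$ \textit{origin-preserving} if $f(0)=0$. Let $\cA_n$ be the set of monic origin-preserving polynomials of degree $n$ in $\Z[x]$. Let $\cA_n^*$ be the set of origin-preserving polynomials of degree $n$ in $\Z[x]$ with content $1$ and positive leading coefficient. It is enough to count inside these two sets; see \cite[Section 1.2]{DS}.

Throughout, $n$ is composite, $\ell$ is its least prime factor, and
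$$q=n/\ell .$$
Thus $n\le q^2$, and $q\ge4$ exactly when $n\notin\{4,6,9\}$. For real $H\ge1$, let $D_n(H)$ be the set of decomposable $f\in\cA_n$ with $\rH(f)\le H$. For $n=dm$ with $d,m\ge2$, let $D_{n,d}(H)$ consist of those of its elements which equal $g\circ h$ with $g\in\cA_d$ and $h\in\cA_m$. Let $P_n(H)$ consist of those which are polynomials in $x^j$ for some $j\ge2$. Replacing $\cA$ by $\cA^*$, we define $D_n^*(H)$, $D_{n,d}^*(H)$ and $P_n^*(H)$. With $\mu$ the M\"obius function, inclusion--exclusion gives
\begin{align*}
\#P_n(H)&=-\sum_{j\mid n,\ j>1}\mu(j)(2\lfloor H\rfloor+1)^{n/j-1},\\
\#P_n^*(H)&=-\sum_{j\mid n,\ j>1}\ \sum_{1\le t\le H}\mu(j)\mu(t)\lfloor H/t\rfloor(2\lfloor H/t\rfloor+1)^{n/j-1}.
\end{align*}

Our constants are expressed through volumes. Let $U_k\cong\R^k$ be the real span of $x,\dots,x^k$, and put $U_k(\Z)=U_k\cap\Z[x]$. For non-zero $u\in U_k$, set
\begin{align*}
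v_r(u)&=\vol\{\mathbf a\in\R^r:\ \rH(a_1u+\dots+a_ru^r)\le1\},\\
V_d(u)&=\vol\{\mathbf a\in\R^{d-1}:\ \rH(a_1u+\dots+a_{d-1}u^{d-1}+u^d)\le1\}.
\end{align*}

As in \cite{DS}, we fix $h$ and count the possible $g$. These correspond to points of a lattice generated by the powers of $h$. The main new ingredient is Lemma~\ref{lem:norm}. It says that the Gram--Schmidt lengths of these powers grow at each step by a factor of at least $\|h\|$, the Euclidean norm of the coefficient vector of $h$. No constant depending on the degree is lost. So we can count lattice points with an error which is summable over $h$, uniformly in $n$.

The constants implied by $O$, $\ll$ and $\asymp$ are absolute, unless a subscript or the text indicates otherwise.

\section{Main results}

\subsection{The monic case}

The main theorem of \cite{DS} states that $\#D_n(H)\asymp_n H^{q-1}$ for $n\ge6$. For such $n$ put
$$\rho_n=\sum_{h\in\cA_\ell\setminus\{x^\ell\}}v_{q-1}(h),\qquad \kappa_n=2^{q-1}+\rho_n=\sum_{h\in\cA_\ell}v_{q-1}(h).$$

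\begin{theorem}\label{thm:monic}
For every composite $n\notin\{4,6,9\}$ and every $H\ge1$,
$$\#D_n(H)=\#P_n(H)+\rho_nH^{q-1}+O\big(2^{-q^2/5}H^{q-2}+H^{q/2}\big).$$
Moreover, $2^{-q^2}\ll\rho_n\ll2^{-q^2/5}$. All implied constants are absolute.
\end{theorem}

Since $\#P_n(H)\ge(3H/2)^{q-1}$, the relative error is $O((2/3)^q/H)$. For fixed $n$ we obtain
\begin{equation}\label{eq:conj}
\#D_n(H)=\kappa_nH^{q-1}+O_n(H^{q-2}).
\end{equation}
This is the formula proved in \cite[Theorem 4]{DS} for even $n\ge8$ and conjectured there for all composite $n\ge8$.

The function $\#D_n(H)-\#P_n(H)$ is constant between consecutive integers, whereas $\rho_nH^{q-1}$ varies there by at least $\rho_n\lfloor H\rfloor^{q-2}$. Hence the first error term in Theorem~\ref{thm:monic} is best possible, apart from the value $1/5$.

In the remaining degree the conjectured main term is correct, but \eqref{eq:conj} is false.

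\begin{theorem}\label{thm:nine}
We have
$$\#D_9(H)=\kappa_9H^2-\lambda H^{5/3}+O(H^{3/2}),$$
where $\lambda=\int_{U_2}(v_2(u)-V_3(u))\,du$ is finite and positive.
\end{theorem}

For larger $n$ we can identify the next term in \eqref{eq:conj}.

\begin{theorem}\label{thm:second}
Let $n\ge10$ be composite. There is a uniform limit of periodic functions $\psi_n\colon\N\to\R$ such that
$$\#D_n(H)=\kappa_nH^{q-1}+(\psi_n(H)+o(1))H^{q-2}$$
as $H\to\infty$ through the integers. It satisfies $\psi_n(H)=(q-1)2^{q-2}+O(2^{-q^2/5})$.
\end{theorem}

So for all large $n$ the error in \eqref{eq:conj} has exact order $H^{q-2}$ on the integers too. In the opposite situation, where $H$ is fixed, the polynomials outside $P_n(H)$ are much rarer than Theorem~\ref{thm:monic} indicates.

\begin{theorem}\label{thm:bounded}
Fix $H\ge1$ and put $E_n=\#D_n(H)-\#P_n(H)$. If $\ell>H$, then $E_n=0$. In general,
$$\log(1+E_n)\ll_H n^{1/\ell}\log n .$$
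If $\ell!\le H$ and $n$ is large in terms of $H$, then $\log E_n\gg n^{1/\ell}$.
\end{theorem}

Finally, each of the three estimates in \cite[Theorem 5]{DS} can be replaced by an asymptotic formula. Put
$$I_{r,k}=\int_{u\in U_k,\ 1<\rH(u)\le e}v_r(u)\,du,\qquad J_{d,k}=\int_{U_k}V_d(u)\,du .$$

\begin{theorem}\label{thm:monic-nd}
Let $n=dm$ with $d,m\ge2$, let $H\ge2$, and put $\theta=\frac{d-1}2+\frac{m-1}d$. Then
$$\#D_{n,d}(H)=H^{d-1}\sum_{h\in\cA_m}v_{d-1}(h)+O_n(H^\theta+H^{d-2}\log H)$$
if $d(d-1)>2(m-1)$,
$$\#D_{n,d}(H)=\frac{I_{d-1,m-1}}d\,H^{d-1}\log H+O_n(H^{d-1})$$
if $d(d-1)=2(m-1)$, and
$$\#D_{n,d}(H)=J_{d,m-1}H^\theta+O_n(H^{\theta-1/d}\log H)$$
if $d(d-1)<2(m-1)$. Each leading constant is finite and positive.
\end{theorem}

\subsection{The non-monic case}

By \cite[Theorem 7]{DS}, we have $\#D_n^*(H)\asymp_nH^q$. With $\zeta$ the Riemann zeta function, put
$$\rho_n^*=\frac1{2\zeta(q)}\sum_{h\in\cA_\ell^*\setminus\{x^\ell\}}v_q(h),\qquad\kappa_n^*=\frac{2^{q-1}}{\zeta(q)}+\rho_n^* .$$

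\begin{theorem}\label{thm:non-monic}
For every composite $n\notin\{4,6,9\}$ and every $H\ge1$,
$$\#D_n^*(H)=\#P_n^*(H)+\rho_n^*H^q+O\big(2^{-q^2/5}H^{q-1}+H^{(q+1)/2}\big),$$
and $2^{-q^2}\ll\rho_n^*\ll2^{-q^2/5}$, with absolute implied constants. For every composite $n$ and $H\ge2$,
$$\#D_n^*(H)=\kappa_n^*H^q+\begin{cases}O(H^{3/2})&\text{if }n=4,\\O(H^2\log H)&\text{if }n\in\{6,9\},\\O_n(H^{q-1})&\text{otherwise.}\end{cases}$$
\end{theorem}

The next result sharpens \cite[Theorem 8]{DS}.

\begin{theorem}\label{thm:non-monic-nd}
Let $n=dm$ with $d,m\ge2$, let $H\ge2$, and put $\theta=\frac{d-1}2+\frac md$. Then
$$\#D_{n,d}^*(H)=\frac{H^d}{2\zeta(d)}\sum_{h\in\cA_m^*}v_d(h)+O_n(H^\theta+H^{d-1}\log H)$$
if $d(d+1)>2m$,
$$\#D_{n,d}^*(H)=\frac{I_{d,m}}{4d\,\zeta(d)\zeta(m)}H^d\log H+O_n(H^d)$$
if $d(d+1)=2m$, and
$$\#D_{n,d}^*(H)=\frac{\zeta(\theta-d+1)J_{d,m}}{2\zeta(m)\zeta(\theta)}H^\theta+O_n(H^{\theta-1/d}\log H)$$
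if $d(d+1)<2m$. Each leading constant is finite and positive.
\end{theorem}

Section~\ref{sec:pre} contains the estimates common to both cases. The theorems are deduced from them in Sections~\ref{sec:monic} and~\ref{sec:non-monic}.

\section{Preliminaries}\label{sec:pre}

\subsection{Norms and volumes}

The standard inner product of coefficient vectors coincides with the $L^2$ inner product for the normalised measure on the unit circle. Given a non-zero $u\in U_m$, let $p_0=1,p_1,p_2,\dots$ be the Gram--Schmidt orthogonalisation of $1,u,u^2,\dots$, and put $\delta_j=\|p_j\|$. For $j\ge1$ the polynomial $u^j$ is orthogonal to $1$, so $p_j-u^j$ lies in the span of $u,\dots,u^{j-1}$.

The proof of the next lemma adapts the trace argument used for the Berger--Shaw theorem on hyponormal operators \cite{BS}. See \cite{LP} for related computations with Hessenberg matrices.

\begin{lemma}\label{lem:norm}
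For every non-zero $u\in U_m$ and every $j\ge0$,
$$\|u\|\le\delta_{j+1}/\delta_j\le\sqrt m\,\|u\| .$$
In particular, $\|g\circ u\|\ge|a_d|\,\|u\|^d$ for every $g=a_dx^d+\dots+a_0\in\R[x]$.
\end{lemma}

\begin{proof}
Put $e_i=p_i/\delta_i$. The polynomial $ue_b$ lies in the span of $e_0,\dots,e_{b+1}$, and it is orthogonal to $e_0=1$ because $u(0)=0$. Also, $\langle ue_j,e_{j+1}\rangle=\delta_{j+1}/\delta_j$. Therefore
$$\sum_{b=0}^j\|ue_b\|^2=\Big(\frac{\delta_{j+1}}{\delta_j}\Big)^2+\sum_{i=1}^j\sum_{b=0}^j|\langle ue_b,e_i\rangle|^2 .$$
Let $\overline u$ be the complex conjugate of $u$ as a function on the circle. By Bessel's inequality,
$$\sum_{b=0}^j|\langle ue_b,e_i\rangle|^2=\sum_{b=0}^j|\langle e_b,\overline ue_i\rangle|^2\le\|\overline ue_i\|^2=\|ue_i\|^2 .$$
Hence $\delta_{j+1}/\delta_j\ge\|ue_0\|=\|u\|$. On the other hand, $\delta_{j+1}/\delta_j\le\|ue_j\|$, and $|u|\le\sqrt m\,\|u\|$ on the circle. The last claim follows from $\|g\circ u\|\ge|a_d|\delta_d$.
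\end{proof}

Part (i) of the following lemma is essentially \cite[Lemma 10]{DS}.

\begin{lemma}\label{lem:vol}
Let $u\in U_k$ be non-zero and let $s=r(r+1)/2$. With implied constants depending on $d,k,r$, the following hold.
\begin{enumerate}
\item[(i)] $\rH(a_1u+\dots+a_ru^r)\asymp\max_i|a_i|\rH(u)^i$ for $\mathbf a\in\R^r$.
\item[(ii)] $v_r(tu)=t^{-s}v_r(u)$ for $t>0$, and $v_r(u)\asymp\rH(u)^{-s}$. If $u,u'\in U_k$ have height at least $1/2$ and $\rH(u-u')\le1$, then $v_r(u')-v_r(u)\ll\rH(u)^{-s-1}$.
\item[(iii)] $0\le v_{d-1}(u)-V_d(u)\ll\rH(u)^dv_{d-1}(u)$, and $V_d(u)=0$ when $\rH(u)$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), scaling reduces us to $\rH(u)=\max|a_i|=1$. On this compact set the left-hand side is continuous and does not vanish.

The homogeneity in (ii) is a change of variables, and the order of $v_r(u)$ follows from (i). Since $\rH(u'^i-u^i)\ll\rH(u)^{i-1}$ and $\rH(u')\asymp\rH(u)$, part (i) shows that each of the norms $\rH(\sum a_iu^i)$ and $\rH(\sum a_iu'^i)$ on $\R^r$ is at most $1+O(1/\rH(u))$ times the other. This gives the rest of (ii).

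For (iii), let $K_0$ and $K$ be the convex sets defining $v_{d-1}(u)$ and $V_d(u)$. As $\frac12(K-K)\subseteq K_0$, the Brunn--Minkowski inequality gives $\vol K\le\vol K_0$. If $\rH(u^d)\le1$, then $(1-\rH(u^d))K_0\subseteq K$, which yields the upper bound. Otherwise that bound is trivial. The vanishing of $V_d(u)$ follows from (i).
\end{proof}

In particular, $0<I_{r,k}<\infty$ always, and $0<J_{d,k}<\infty$ for $k>d(d-1)/2$.

\subsection{Decomposability of polynomials}

\begin{lemma}\label{lem:injective}
Composition maps $\cA_d\times\cA_m$ injectively into $\cA_{dm}$, and $\cA_d^*\times\cA_m^*$ injectively into $\cA_{dm}^*$. The set $D_n(H)$ is the union of the sets $D_{n,d}(H)$, and $D_n^*(H)$ is the union of the sets $D_{n,d}^*(H)$.
\end{lemma}

\begin{proof}
The first statement is \cite[Lemmas 14 and 15]{DS}; see also \cite{Gath90}. Let $f=g\circ h\in\cA_n^*$. Write $h=th_0+h(0)$ with $h_0\in\cA_m^*$ and $t\in\Z$. Then $f=g_0\circ h_0$, where $g_0(x)=g(tx+h(0))$ must lie in $\cA_d^*$. If $f$ is monic, then so are $g_0$ and $h_0$.
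\end{proof}

\begin{lemma}\label{lem:second}
Let $n=dm$, $g\in\cA_d^*$, $h\in\cA_m^*\setminus\{x^m\}$ and $f=g\circ h$. Then $\|h\|\ge\sqrt2$ and $\rH(f)\ge d$. If $m=\ell$, then $f$ is not a polynomial in $x^j$ for any $j\ge2$.
\end{lemma}

\begin{proof}
The polynomial $h$ has at least two terms. Let $bx^m$ and $cx^{m-i}$ be the highest two, so that $0<i<m$. If $a$ is the leading coefficient of $g$, then the coefficient of $x^{n-i}$ in $f$ is $dab^{d-1}c\ne0$. When $m=\ell$, the exponents $n$ and $n-i$ are coprime.
\end{proof}

\subsection{Counting with a fixed inner polynomial}\label{sec:fixed}

We treat both cases at once. Put $\iota=0$ in the monic case and $\iota=1$ in the non-monic case. For $n=dm$ with $d,m\ge2$, set
$$r=d-1+\iota,\qquad k=m-1+\iota,\qquad s=\frac{r(r+1)}2,$$
$$\theta=r+\frac{k-s}d=\frac{d-1}2+\frac kd .$$
The letter $h$ denotes an element of $\cA_m$ if $\iota=0$, and of $\cA_m^*$ if $\iota=1$. So $h$ has $k$ free coefficients.

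For $H>0$, let $N(h,H)$ be the number of origin-preserving $g\in\Z[x]$ of degree $d$ with $\rH(g\circ h)\le H$. Here $g$ is monic if $\iota=0$, and has arbitrary content and sign if $\iota=1$. In the latter case, M\"obius inversion shows that the number of such $g$ lying in $\cA_d^*$ is
\begin{equation}\label{eq:mobius}
\frac12\sum_{t\ge1}\mu(t)N(h,H/t),
\end{equation}
and the terms with $t>H$ vanish. Put
$$S_d(H)=\sum_hN(h,H),\qquad S_d'(H)=\sum_{h\ne x^m}N(h,H).$$

\begin{lemma}\label{lem:count}
Let $H>0$ and $R=\sqrt n\,H$. Then $N(h,H)=0$ if $\|h\|^d>R$. In general,
\begin{equation}\label{eq:upper}
N(h,H)\le(3R)^r\|h\|^{-s},\qquad v_r(h)\le(2\sqrt n)^r\|h\|^{-s},
\end{equation}
and
\begin{equation}\label{eq:error}
|N(h,H)-v_r(h)H^r|\le n^{O(d)}H^{r-1}\|h\|^{d-s}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:norm} with $u=h$. It gives $\delta_1\le\dots\le\delta_d$, $\delta_d\ge\|h\|^d$ and $\Delta:=\delta_1\cdots\delta_r\ge\|h\|^s$.

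If $f=\sum_{i=1}^da_ih^i$ has height at most $H$, then $\|f\|\le R$. The coordinate of $f$ along $p_i/\delta_i$ is $a_i\delta_i$ plus a linear form in $a_{i+1},\dots,a_d$. Taking $i=d$, we see that $N(h,H)=0$ unless $\delta_d\le R$. Once $a_{i+1},\dots,a_d$ are given, $a_i$ lies in an interval of length $2R/\delta_i$. If $\delta_d\le R$, this interval contains at most $3R/\delta_i$ integers. Hence $N(h,H)\le(3R)^r/\Delta$, and in the same way $v_r(h)\le(2\sqrt n)^r/\Delta$. This proves \eqref{eq:upper}.

We claim that
\begin{equation}\label{eq:error2}
|N(h,H)-v_r(h)H^r|\le n^{O(d)}H^{r-1}\delta_d/\Delta .
\end{equation}
If $\delta_d>R$, this is clear from $N(h,H)=0$ and $H<\delta_d$. Suppose that $\delta_d\le R$. Let $W$ be the real span of the lattice $\Lambda=\Z h+\dots+\Z h^r$, with volume normalised so that $\Lambda$ has covolume $1$. The box $F=\sum_{i=1}^r[-\frac12,\frac12)p_i$ is a fundamental domain for $\Lambda$, and its elements have height at most $r\delta_d/2$.

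If $\iota=0$, then $g\circ h-p_d$ runs over a translate of $\Lambda$ in $W$, and $\rH(p_d)\le\delta_d$. Attach a translate of $F$ to each point that is counted. The union of these translates contains all elements of $W$ of height at most $H-d\delta_d$, and consists of elements of height at most $H+d\delta_d$. Thus
$$v_r(h)\max(0,H-d\delta_d)^r\le N(h,H)\le v_r(h)(H+d\delta_d)^r .$$
If $\iota=1$, the same inequalities hold for the count which allows $a_d=0$. The points with $a_d=0$ number at most $(3R)^{r-1}\delta_d/\Delta$. As $H+d\delta_d\le2dR$, the mean value theorem gives \eqref{eq:error2} in both cases.

Finally, Lemma~\ref{lem:norm} shows that $\delta_d/\Delta\le\sqrt m\,\|h\|^{1-(d-1)(d-2)/2}$ if $\iota=0$, and that $\delta_d/\Delta\le\|h\|^{-d(d-1)/2}$ if $\iota=1$. Both exponents equal $d-s$.
\end{proof}

At most $e^{O(m)}b^{k-1}$ polynomials $h$ have height $b$. So Lemma~\ref{lem:count} gives, for $H\ge1$,
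\begin{equation}\label{eq:crude}
S_d(H)\ll_nH^r\sum_{b\le R^{1/d}}b^{k-1-s}\ll_nH^r\log2H+H^\theta .
\end{equation}
For $y\ge k+1$ and $h\ne x^m$ we have $\|h\|^{-y}\le2^{-(y-k-1)/2}\rH(h)^{-k-1}$. Therefore
\begin{equation}\label{eq:sum}
\sum_{h\ne x^m}\|h\|^{-y}\le e^{O(m)}2^{-y/2}\qquad(y\ge k+1).
\end{equation}

\begin{lemma}\label{lem:main}
Let $d=q\ge4$ and $m=\ell$. Then
$$2^{-q^2}\ll\sum_{h\ne x^\ell}v_r(h)\ll2^{-q^2/5}$$
and
$$\sum_{h\ne x^\ell}\ \sup_{H>0}\frac{|N(h,H)-v_r(h)H^r|}{H^{r-1}}\ll2^{-q^2/5}.$$
\end{lemma}

\begin{proof}
We have $\ell\le q$, and $\ell=2$ if $q=4$. Hence
$$s-q\ge q(q-3)/2+\iota\ge\ell+\iota=k+1 .$$
By Lemma~\ref{lem:count} and \eqref{eq:sum}, both sums are at most $q^{O(q)}2^{-q^2/4}$. For the lower bound take $h=x^\ell+x$. Since $\rH(h^i)\le2^i$, the body defining $v_r(h)$ contains the box $|a_i|\le2^{-i}/r$. Its volume is $(2/r)^r2^{-s}\gg2^{-q^2}$.
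\end{proof}

Next we bound the contribution of the other divisors of $n$,
$$\Sigma(H)=\sum_{d\mid n,\ 2\le d<q}S_d'(H).$$

\begin{lemma}\label{lem:others}
For $q\ge4$ and $H\ge1$ we have
\begin{align}
\Sigma(H)&\ll_nH^{q-3+\iota}\log2H+H^{(q+\iota)/2},\label{eq:others1}\\
\Sigma(H)&\ll2^{-q^2/5}H^{q-2+\iota}+H^{(q+\iota)/2}.\label{eq:others2}
\end{align}
\end{lemma}

\begin{proof}
If $q-1$ divided $n=\ell q$, then $q-1=\ell$, so $n$ would be even and $q=3$. Thus $d\le q-2$ in every term (as in \cite[Lemma 11]{DS}). Also $m\le q$, so
$$\theta\le\frac{d-1}2+\frac{q-1+\iota}d=\frac{q+\iota}2-\frac{(d-2)(q-1+\iota-d)}{2d}\le\frac{q+\iota}2 .$$
Now \eqref{eq:crude} gives \eqref{eq:others1}, and hence \eqref{eq:others2} for bounded $q$.

From now on let $q$ be large. By Lemma~\ref{lem:second} we may assume that $H\ge2$. The sum $\Sigma(H)$ has fewer than $q$ terms, and we split it into three ranges.

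First let $d=tq$ with $1/10<t<1$. Then $s\ge k+1$, and \eqref{eq:upper} and \eqref{eq:sum} give
$$S_d'(H)\le q^{O(q)}2^{-t^2q^2/4}H^r .$$
If $H\ge2^{2q/5}$, then $H^r\le H^{q-2+\iota}2^{-2q(q-1-d)/5}$. Since $\frac{t^2}4+\frac25(1-t)\ge\frac6{25}$, we obtain
$$S_d'(H)\le q^{O(q)}2^{-6q^2/25}H^{q-2+\iota}.$$
If $H<2^{2q/5}$, then $H^r\le H^{q/2}2^{\frac25q^2\max(0,t-1/2)}$. Since $\frac{t^2}4-\frac25\max(0,t-\frac12)\ge\frac1{400}$, we obtain
$$S_d'(H)\le q^{O(q)}2^{-q^2/400}H^{q/2}.$$
Both bounds suffice.

For smaller $d$ we count the available $h$ directly. As $n^{1/d}=d^{1/d}m^{1/d}\le2\sqrt q$, Lemma~\ref{lem:count} shows that only those with $\|h\|^2\le2\sqrt q\,H^{2/d}$ contribute. For $Y\ge5/4$, let $Z(Y)$ be the number of $h$ with $\|h\|^2\le2\sqrt q\,Y^2$. With $\tau=q^{1/3}Y^{-2}$, we have
\begin{equation}\label{eq:ball}
Z(Y)\le e^{2q^{5/6}}\Big(\sum_{j\in\Z}e^{-\tau j^2}\Big)^k\le e^{2q^{5/6}}(0.9Y)^k,
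\end{equation}
because the sum over $j$ is at most $1+\sqrt{\pi/\tau}=1+\sqrt\pi\,q^{-1/6}Y$.

Let $3\le d\le q/10$. For $h\ne x^m$, the bound \eqref{eq:upper} gives
$$N(h,H)\le H^d(3q)^d2^{-d(d-1)/4}\le e^{O(\log^2q)}H^{q/10}.$$
Multiplying by $Z(H^{1/3})$ and using $k\le q$ and $H\ge2$, we find that
$$S_d'(H)\le e^{O(q^{5/6})}H^{13q/30}\le e^{O(q^{5/6})}2^{-q/15}H^{q/2},$$
which again suffices.

It remains to treat $d=2$, where $m=q$ and $s\le3$. Put $Y_j=2^{-j}\sqrt H$ for those $j\ge0$ for which this is at least $5/4$. To each contributing $h\ne x^m$ assign the largest such $j$ with $\|h\|^2\le2\sqrt q\,Y_j^2$. Then $\|h\|\ge Y_j/2$; for the last index this follows from $\|h\|\ge\sqrt2$. By \eqref{eq:upper} and \eqref{eq:ball},
$$S_2'(H)\ll q\,e^{2q^{5/6}}0.9^kH^r\sum_jY_j^{k-s}\ll H^{r+(k-s)/2}=H^{(q+\iota)/2}.$$
This proves \eqref{eq:others2}.
\end{proof}

\subsection{Counting with large inner polynomials}

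Fix $d\ge2$, $k\ge1$ and $w\in\{0,x^{k+1}\}$. Put $\sigma=d(d-1)/2$ and, as before, $\theta=(\sigma+k)/d$. Let $0<\eta_1,\dots,\eta_{d-1}\le1$. For an integer $B\ge0$, consider the pairs $(g,u)$ with
$$g=x^d+\sum_{i=1}^{d-1}a_ix^i,\qquad a_i\in\eta_i\Z,\qquad u\in U_k(\Z),$$
such that $\rH(u)>B$ and $\rH(g\circ(w+u))\le T$. Let $M(T,B)$ be their number multiplied by $\eta_1\cdots\eta_{d-1}$.

\begin{lemma}\label{lem:large}
Let $T\ge1$. Put $L=\log2T$ if $k=\sigma+1$, and $L=1$ otherwise. For $B\ge1$,
\begin{equation}\label{eq:large1}
M(T,B)=T^\theta\!\!\int\limits_{\rH(u)>BT^{-1/d}}\!\!V_d(u)\,du+O(T^{d-1}B^{k-1-\sigma}+T^{\theta-1/d}L),
\end{equation}
where the integral is taken in $U_k$. If $k>\sigma$, then
\begin{equation}\label{eq:large2}
M(T,0)=J_{d,k}T^\theta+O(T^{\theta-1/d}L).
\end{equation}
The implied constants depend only on $d$ and $k$.
\end{lemma}

\begin{proof}
Let $X=3^j(B+\frac12)$ with $j\ge0$, and let $M_X$ be the part of $M(T,B)$ with $X<\rH(u)<3X$. Let $W_X(T)$ be the volume of the set of real pairs $(g,u)$ with $X<\rH(u)<3X$ and $\rH(g\circ u)\le T$. Scaling $u$ by $T^{1/d}$ and $a_i$ by $T^{1-i/d}$ gives
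\begin{equation}\label{eq:WX}
W_X(T)=T^\theta\int_{X<T^{1/d}\rH(u)<3X}V_d(u)\,du .
\end{equation}
We claim that
\begin{equation}\label{eq:shell}
M_X=W_X(T)+O(T^{d-1}X^{k-1-\sigma}).
\end{equation}
By Lemma~\ref{lem:vol}(i), both $M_X$ and $W_X(T)$ vanish unless $X^d\ll T$, and both are $O(T^{d-1})$ for bounded $X$. So assume that $X$ is large and $X^d\ll T$.

Centre at each lattice pair $(g,u)$ a box with side $\eta_i$ in the coordinate $a_i$ and side $1$ in each coordinate of $u$. Since $X$ and $3X$ lie in $\frac12+\Z$, these boxes tile the region $X<\rH(u)<3X$. Let $(g',u')$ lie in the box of $(g,u)$, and suppose that one of $g\circ(w+u)$ and $g'\circ u'$ has height at most $T$. By Lemma~\ref{lem:vol}(i) and $X^d\ll T$, the coefficients of $x^i$ in both $g$ and $g'$ are $O(TX^{-i})$. Hence
$$\rH\big(g\circ(w+u)-g'\circ u'\big)\ll\sum_{i=1}^dTX^{-i}X^{i-1}+X^{d-1}\ll T/X .$$
So, for some $C=C(d,k)$,
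$$W_X\big(T(1-C/X)\big)\le M_X\le W_X\big(T(1+C/X)\big).$$
Replacing $T$ by $T(1\pm C/X)$ multiplies the factor $T^\theta$ and the limits of integration in \eqref{eq:WX} by $1+O(1/X)$. As $V_d(u)\ll\rH(u)^{-\sigma}$, this changes $W_X$ by
$$O\big(X^{-1}T^\theta(XT^{-1/d})^{k-\sigma}\big)=O(T^{d-1}X^{k-1-\sigma}),$$
which proves \eqref{eq:shell}.

Sum \eqref{eq:shell} over those $j$ with $X\ll T^{1/d}$. This gives \eqref{eq:large1} with $B+\frac12$ in the limit of integration, and replacing it by $B$ costs $O(T^{d-1}B^{k-1-\sigma})$.

For \eqref{eq:large2} take $B=1$. The pairs with $\rH(u)=1$ and the missing part of the integral both contribute $O(T^{d-1})$, and $d-1\le\theta-1/d$.
\end{proof}

\section{Proofs for the monic case}\label{sec:monic}

We use the notation of Section~\ref{sec:fixed} with $\iota=0$. By Lemma~\ref{lem:injective}, we have $\#D_{n,d}(H)=S_d(H)$.

\subsection{Proof of Theorem \ref{thm:monic-nd}}

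Here implied constants depend on $n$. The three cases are $k<s$, $k=s$ and $k>s$. Let $H\ge1$ and $X=H^{1/d}$. In the first two cases we apply \eqref{eq:error} when $\rH(h)\le X$, and \eqref{eq:upper} when $\rH(h)>X$.

If $k<s$, then $\sum_hv_r(h)$ converges, and
\begin{equation}\label{eq:caseA}
\begin{split}
S_d(H)-H^r\sum_hv_r(h)&\ll H^{r-1}\sum_{b\le X}b^{k-1+d-s}+H^r\sum_{b>X}b^{k-1-s}\\
&\ll H^{r-1}\log2H+H^\theta .
\end{split}
\end{equation}

If $k=s$, we also use that $N(h,H)=0$ unless $\rH(h)\ll X$. We get
\begin{equation}\label{eq:caseB}
S_d(H)=H^r\sum_{\rH(h)\le X}v_r(h)+O(H^r).
\end{equation}
Let $w\in\{0,x^{k+1}\}$, and let $u\in U_k(\Z)$ be non-zero. By Lemma~\ref{lem:vol}(ii), the value $v_r(w+u)$ differs by $O(\rH(u)^{-s-1})$ from the integral of $v_r$ over the unit cube in $U_k$ centred at $u$. As $v_r$ is homogeneous of degree $-k$, it follows that
\begin{equation}\label{eq:log}
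\sum_{u\in U_k(\Z),\ 0<\rH(u)\le X}v_r(w+u)=I_{r,k}\log X+O(1).
\end{equation}
Inserting this with $w=x^m$ into \eqref{eq:caseB} gives the second formula.

If $k>s$, we apply \eqref{eq:large2} with $w=x^m$, $T=H$ and all $\eta_i=1$. This omits only $h=x^m$, whose contribution is $O(H^{d-1})=O(H^{\theta-1/d})$. The third formula follows.

\subsection{Proofs of Theorems \ref{thm:monic} and \ref{thm:second}}

By Lemmas~\ref{lem:injective} and~\ref{lem:second}, the compositions counted by $S_q'(H)$ are distinct and lie outside $P_n(H)$. Any other element of $D_n(H)\setminus P_n(H)$ is counted by $S_d'(H)$ for some $d<q$. Hence
\begin{equation}\label{eq:split}
0\le\#D_n(H)-\#P_n(H)-S_q'(H)\le\Sigma(H).
\end{equation}
Theorem~\ref{thm:monic} now follows from Lemma~\ref{lem:main} and \eqref{eq:others2}.

For Theorem~\ref{thm:second}, fix $n\ge10$, so that $q\ge5$, and let $H$ be an integer. Then $\Sigma(H)=o(H^{q-2})$ by \eqref{eq:others1}. Also $\#P_n(H)=(2H+1)^{q-1}+O_n(H^{q-3})$, because $q-1$ does not divide $n$.

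We use the following result \cite[Theorem 2.1]{CLS}. If a polytope is defined by linear inequalities whose coefficients and constant terms lie in $\Z[H]$, then its number of integer points is, for all large $H$, a polynomial in $H$ with periodic coefficients. This applies to $N(h,H)$ for each $h\in\cA_\ell$. In view of \eqref{eq:error}, we obtain
$$N(h,H)=v_{q-1}(h)H^{q-1}+(\phi_h(H)+o(1))H^{q-2}$$
with a periodic function $\phi_h$. For $h\ne x^\ell$, the function $|\phi_h|$ is bounded by the supremum appearing in Lemma~\ref{lem:main}. By that lemma, $\sum_{h\ne x^\ell}\phi_h$ converges uniformly and is $O(2^{-q^2/5})$, and we may sum the last formula over $h\neq x^\ell$ by dominated convergence. So \eqref{eq:split} gives the theorem with
$$\psi_n=(q-1)2^{q-2}+\sum_{h\ne x^\ell}\phi_h .$$

\subsection{Proof of Theorem \ref{thm:nine}}

Here $d=m=3$, $r=k=2$, $s=\sigma=3$ and $\theta=5/3$, and $\#D_9(H)=S_3(H)$. By Lemma~\ref{lem:vol}, the function $v_2-V_3$ on $U_2$ is non-negative and bounded. For large $\rH(u)$ it equals $v_2(u)\asymp\rH(u)^{-3}$. Thus $0<\lambda<\infty$.

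Write $h=x^3+u$ with $u\in U_2(\Z)$. Put $B=\lceil H^{1/4}\rceil$ and $\varepsilon=BH^{-1/3}$. By \eqref{eq:error} and \eqref{eq:large1} respectively,
\begin{align*}
\sum_{\rH(u)\le B}N(h,H)&=H^2\sum_{\rH(u)\le B}v_2(h)+O(HB^2),\\
\sum_{\rH(u)>B}N(h,H)&=H^{5/3}\int_{\rH(u)>\varepsilon}V_3(u)\,du+O(H^2B^{-2}+H^{4/3}).
\end{align*}
Lemma~\ref{lem:vol}(ii), applied on unit cubes as above, gives
\begin{align*}
H^2\sum_{\rH(u)>B}v_2(h)&=H^2\int_{\rH(u)>B}v_2(u)\,du+O(H^2B^{-2})\\
&=H^{5/3}\int_{\rH(u)>\varepsilon}v_2(u)\,du+O(H^2B^{-2}).
\end{align*}
Combining these three formulas, we obtain
$$\#D_9(H)=\kappa_9H^2-H^{5/3}\int_{\rH(u)>\varepsilon}(v_2(u)-V_3(u))\,du+O(H^{3/2}).$$
The integral equals $\lambda+O(\varepsilon^2)$, and $H^{5/3}\varepsilon^2=HB^2\ll H^{3/2}$. This proves the theorem.

\subsection{Proof of Theorem \ref{thm:bounded}}

Let $f\in D_n(H)\setminus P_n(H)$, and write $f=g\circ h$ with $g\in\cA_d$, $h\in\cA_m$ and $d,m\ge2$. Then $h\ne x^m$, so $\ell\le d\le H$ by Lemma~\ref{lem:second}. This proves the first claim.

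By Lemma~\ref{lem:count}, we have $\|h\|^2\le(nH^2)^{1/d}\le Hn^{1/\ell}$. Since $h$ is a sum of at most $\|h\|^2$ terms $\pm x^j$, there are at most $(2n+1)^{Hn^{1/\ell}}$ choices for $h$. For each of them, \eqref{eq:upper} leaves at most $(3\sqrt n\,H)^H$ choices for $g$. The upper bound follows.

Now let $\ell!\le H$ and let $n$ be large. Choose a prime $p$ with $q^{1/\ell}/2<p\le q^{1/\ell}$. By a theorem of Bose and Chowla \cite{BC}, there is a set of $p$ integers in $[1,p^\ell]$ such that distinct multisets of $\ell$ of its elements have distinct sums. After translating and dividing by a common factor, we get a set $A\subseteq\{0,\dots,q-1\}$ of size $p$ with the same property, and with $0\in A$ and $\gcd A=1$. For any choice of signs put
$$h=x^q+\sum_{j\in A\setminus\{0\}}\pm x^{q-j}.$$
Up to sign, the non-zero coefficients of $h^\ell$ are multinomial coefficients, so $\rH(h^\ell)\le\ell!$. Every monomial $x^{n-j}$ with $j\in A$ occurs in $h^\ell$, so $h^\ell\notin P_n(H)$. Hence $E_n\ge2^{p-1}$, and $p\gg n^{1/\ell}$.

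\section{Proofs for the non-monic case}\label{sec:non-monic}

Now let $\iota=1$, so that $r=d$ and $k=m$.

\subsection{Proof of Theorem \ref{thm:non-monic-nd}}

Implied constants depend on $n$. By Lemma~\ref{lem:injective} and \eqref{eq:mobius},
\begin{equation}\label{eq:Dstar}
\#D_{n,d}^*(H)=\frac12\sum_{t\le H}\mu(t)S_d(H/t).
\end{equation}
The derivations of \eqref{eq:caseA}, \eqref{eq:caseB} and \eqref{eq:log} are valid for $\iota=1$ as they stand.

If $m<s$, we insert \eqref{eq:caseA} into \eqref{eq:Dstar}. Completing the series $\sum\mu(t)t^{-d}$ costs $O(H)$. The errors add up to $O(H^\theta+H^{d-1}\log H)$, since $\theta>1$; for $d=2$ we use that $H\log^2H\ll H^\theta$. This proves the first formula.

Let $m=s$, so that $m\ge3$. In \eqref{eq:log} with $w=0$, the polynomials of degree less than $m$ contribute $O(1)$. Moreover, $v_d(\pm tu)=t^{-m}v_d(u)$. M\"obius inversion therefore gives
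\begin{align*}
\sum_{h\in\cA_m^*,\ \rH(h)\le X}v_d(h)&=\frac12\sum_{t\le X}\frac{\mu(t)}{t^m}\Big(I_{d,m}\log\frac Xt+O(1)\Big)\\
&=\frac{I_{d,m}}{2\zeta(m)}\log X+O(1).
\end{align*}
Together with \eqref{eq:caseB} and \eqref{eq:Dstar}, this yields the second formula.

Finally, let $m>s=\sigma+d$. Then $\theta-1/d\ge d$ and $m-1\ge\sigma+2$. For positive integers $a$ and $t$, let $Q(a,t)$ be the number of pairs $(g,u)$ with $\rH(g(tu))\le H$, where $g\in U_d(\Z)$ has leading term $ax^d$ and $u\in U_m(\Z)$ has degree $m$. The maps $(g,u)\mapsto(-g,u)$ and $(g,u)\mapsto((-1)^dg(-x),-u)$ preserve the height of the composition. Each of them changes the sign of exactly one of the two leading coefficients. Hence
$$S_d(H)=\sum_{a\le H}\sum_{t\ge1}\mu(t)Q(a,t).$$
After dividing $g(tu)$ by $at^d$, we can apply \eqref{eq:large2} with $w=0$, $\eta_i=a^{-1}t^{i-d}$ and $T=H/(at^d)$. We do so for $k=m$ and for $k=m-1$, and subtract. In both cases $L=1$, so
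\begin{align*}
Q(a,t)&=a^{d-1}t^\sigma\big(J_{d,m}T^\theta+O(T^{\theta-1/d})\big)\\
&=J_{d,m}H^\theta a^{d-1-\theta}t^{-m}+O(H^{\theta-1/d}a^{-1}t^{1-m}).
\end{align*}
This also holds when $T<1$, because then $Q(a,t)=0$. Since $H^\theta\sum_{a>H}a^{d-1-\theta}\ll H^d$, we obtain for $H\ge1$ that
$$S_d(H)=\frac{\zeta(\theta-d+1)}{\zeta(m)}J_{d,m}H^\theta+O(H^{\theta-1/d}\log2H).$$
Now \eqref{eq:Dstar} gives the third formula.

\subsection{Proof of Theorem \ref{thm:non-monic}}

Let $q\ge4$. The argument for \eqref{eq:split}, combined with \eqref{eq:mobius}, shows that
$$0\le\#D_n^*(H)-\#P_n^*(H)-\frac12\sum_{t\ge1}\mu(t)S_q'(H/t)\le\Sigma(H).$$
Lemma~\ref{lem:main} gives the bounds for $\rho_n^*$. It also gives, for every $T>0$,
$$S_q'(T)=2\zeta(q)\rho_n^*T^q+O(2^{-q^2/5}T^{q-1}).$$
Summing over $t$ and using \eqref{eq:others2}, we obtain the uniform formula. Since $\#P_n^*(H)=2^{q-1}H^q/\zeta(q)+O_n(H^{q-1})$, the formula for fixed $n\notin\{4,6,9\}$ follows.

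For $n\in\{4,6,9\}$ we apply the first case of Theorem~\ref{thm:non-monic-nd} with $d=q$. Its leading constant is $\kappa_n^*$, because $v_q(x^\ell)=2^q$. For $n=4$ and $n=9$ we have $D_n^*(H)=D_{n,q}^*(H)$. For $n=6$, the second case of the same theorem gives $\#D_{6,2}^*(H)\ll H^2\log H$. This completes the proof.

\end{document}
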